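\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{A threshold scheme for multiparty controlled teleportation of an arbitrary N-qubit state with agents of constant size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlled teleportation in a large network should survive a few absent agents and should become impossible when more of them refuse. Known schemes with both properties give each of the $M$ agents a system that grows with $M$. We construct a scheme that teleports an arbitrary $N$-qubit state exactly when any $r$ agents are absent, and leaves a separable state when any $r+1$ refuse, with $4N+O(r\log r)$ qubits per agent for every $M$. We also prove that every such scheme needs $\Omega(N+\log r)$ qubits per agent when $M\ge r+2$, and that stabilizer schemes need $\Omega(\log M)$. The case $r=1$, where $2N$ qubits suffice, is worked out as an example.
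\end{abstract}
\maketitle

\section{Introduction}

Quantum teleportation \cite{bennett} moves an unknown state from Alice to Bob by means of shared entanglement and classical messages. In its controlled form \cite{karlsson} a third party must consent, and in multiparty controlled quantum teleportation (MCQT) the consent comes from $M$ agents \cite{yang}. Ye, Li, Liu and Hua \cite{ye} gave an MCQT scheme for an arbitrary $N$-qubit state whose channel consists of $N-1$ Einstein-Podolsky-Rosen (EPR) pairs and one Greenberger-Horne-Zeilinger (GHZ) state. That scheme fails if one agent is absent, and its $N-1$ EPR pairs can be used without anyone's consent.

The second weakness is well understood. Kenigsberg and Mor \cite{km} asked that a refusal leave a separable state, and Li and Ghose \cite{lg} asked that it reduce the fidelity to the classical limit. Both analyses lead to $N$ qubits per agent, which $N$ GHZ states attain. Absences are more expensive. One can lock the channel with a key shared by Shamir's method \cite{shamir,saitoh}, or use quantum polynomial codes \cite{cgl}, but then each agent holds at least about $\log_2M$ bits or qubits. For perfectly secret classical keys this is unavoidable: Bogdanov, Guo and Komargodski, extending a bound of Kilian and Nisan, showed that a $t$-out-of-$M$ scheme with $1<t<M$ needs an alphabet of size at least $\max\{t+1,M-t+2\}$ \cite{bgk}. Wang, Li and Yang \cite{wly} use one qubit per agent, but in their Dicke-state channel a single outcome ``1'' identifies the Bell state, so entanglement survives below the threshold.

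In this paper we remove the dependence on $M$ while keeping both the teleportation and the veto exact (Table~\ref{tab:compare}). We use the fact that a channel can be separable although its key is not perfectly secret. Relaxing secrecy view by view was proposed for classical schemes by Beimel and Franklin \cite{bf} and quantified by Beimel, Ishai, Kushilevitz and Li \cite{bikl}. They obtain constant-size shares for small thresholds, with likelihood ratios that may grow with $M$. We need thresholds close to $M$ and a separable state for every view. Our decoder uses the characteristic polynomials of set reconciliation \cite{mtz}. Our proof of the veto counts split polynomials through a Galois closure, a method that goes back to Birch and Swinnerton-Dyer \cite{bsd} and was used for codes by Micheli \cite{micheli}.

\begin{table}[h]
\caption{MCQT of $N$ qubits with $M$ agents.}
\label{tab:compare}
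\begin{tabular}{lccc}
\hline\hline
Scheme & Qubits per agent & Absences tolerated & Refusals that give separability\\
\hline
Ref.~\cite{ye} & $1$ & $0$ & never, if $N\ge2$\\
$N$ GHZ states & $N$ & $0$ & $1$\\
Shamir-shared key & $\max\{N,\lceil\log_2(M+1)\rceil\}$ & $r$ & $r+1$\\
Theorem \ref{thm:main} & $4N+O(r\log r)$ & $r$ & $r+1$\\
Section \ref{sec:example} & $2N$ & $1$ & $2$\\
Theorem \ref{thm:gap}(a) & $2N+\lceil4\log_2(r+1)\rceil$ & $r$ & $3(r+1)$\\
Theorem \ref{thm:gap}(b) & $1$ & $r$ & $N(r+1)^216^N$\\
\hline
\end{tabular}
\end{table}

\section{Threshold MCQT of an arbitrary N-qubit state}

\subsection{Assumptions}

Put $D=2^N$. A trusted source distributes a state $\rho$ on finite-dimensional systems $ABC_1\dots C_M$ and keeps no record. Alice holds $A$, Bob holds $B$, and agent $Charlie_i$ holds $C_i$. Alice measures the message together with $A$ and announces her result. Each consenting agent then measures his system and announces his result. His measurement may depend on Alice's result and on who consents. Finally Bob applies a correction.

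We call this an \emph{$(r,v)$ scheme} if two conditions hold.
\begin{itemize}
\item \emph{Tolerance.} If at most $r$ agents are absent, Bob obtains the message exactly and with certainty.
\item \emph{Veto.} For every set $U$ of $v$ agents, the state $\Tr_{C_U}\rho$ is separable between $A$ and all the remaining systems.
\end{itemize}
The scheme is \emph{sharp} if $v=r+1$. We always take $1\le r<v\le M$.

The veto holds even if all other agents hand their systems to Bob. Alice and this coalition cannot create entanglement by local operations and classical communication, with or without postselection and many copies. Their average teleportation fidelity is at most the classical limit $2/(D+1)$ \cite{horodecki}.

Let $W_g$, $g\in\F_2^{2N}$, be the Hermitian $N$-qubit Pauli operators, with $W_gW_h=(-1)^{[g,h]}W_hW_g$. Let $\Phi$ be the projector onto $N$ EPR pairs, and put $\Phi_g=(I\otimes W_g)\Phi(I\otimes W_g)$. We use the following standard type of separability test \cite{braunstein}.

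\begin{lemma}\label{lem:sep}
Let $p$ be a probability distribution on $\F_2^{2N}$ and $\hat p(h)=\sum_gp(g)(-1)^{[g,h]}$. If $\sum_{h\ne0}|\hat p(h)|\le1$, then $\sum_gp(g)\Phi_g$ is separable. This holds in particular if $p$ is proportional to a function with values in $[1-D^{-2},1+D^{-2}]$.
\end{lemma}

\begin{proof}
Since $\Phi=D^{-2}\sum_hW_h^T\otimes W_h$, we have
\begin{equation}
D^2\sum_gp(g)\Phi_g=\Big(1-\sum_{h\ne0}|\hat p(h)|\Big)I+\sum_{h\ne0}|\hat p(h)|\,\big(I\pm W_h^T\otimes W_h\big),
\end{equation}
where each sign is that of $\hat p(h)$. Every bracket in the last sum is twice a sum of two products of local projectors, so the state is separable. In the special case, each of the $D^2-1$ coefficients satisfies $|\hat p(h)|\le D^{-2}/(1-D^{-2})=1/(D^2-1)$.
\end{proof}

\subsection{The scheme}
\label{sec:scheme}

Let $k\ge3$ be the odd one of the numbers $r+1$ and $r+2$. Let $m$ be the least integer such that $q=2^m$ satisfies
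\begin{equation}\label{eq:q}
q\equiv1\pmod k,\qquad \sqrt q\ge D^2\,k\cdot k! .
\end{equation}
Fix a surjective $\F_2$-linear map $\kappa:\F_q\to\F_2^{2N}$. The scheme has five steps.

\begin{itemize}
\item[1.] The source draws independent uniform elements $x_1,\dots,x_M$ of $\F_q$. If $k=r+2$, it draws one more element $x_0$, which nobody will receive. It computes
\begin{equation}\label{eq:product}
\prod_i(1+x_iT)\equiv1+a_1T+\dots+a_{k-1}T^{k-1}+sT^k\pmod{T^{k+1}}.
\end{equation}
We call $a=(a_1,\dots,a_{k-1})$ the public string and $s$ the key.

\item[2.] The source sends the two halves of $\Phi_{\kappa(s)}$ to Alice and Bob, the string $a$ to Bob, and the $m$-qubit basis state $|x_i\rangle$ to $Charlie_i$. The channel is
\begin{equation}\label{eq:channel}
\rho=\mathbb E_x\Big[\Phi_{\kappa(s)}\otimes|a\rangle\langle a|\otimes\bigotimes_{i=1}^M|x_i\rangle\langle x_i|\Big].
\end{equation}

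\item[3.] Alice performs $N$ Bell measurements and announces the result $g$. If the message was $|\phi\rangle$, Bob now holds $W_{\kappa(s)}W_g|\phi\rangle$ up to a phase.

\item[4.] Each consenting agent measures his qubits in the computational basis and announces $x_i$. Let $V$ be the set of indices that were not announced, including $0$ if $x_0$ was drawn.

\item[5.] Bob computes the truncated power series
\begin{equation}
Q(T)=1+Q_1T+\dots+Q_kT^k\equiv\frac{1+a_1T+\dots+a_{k-1}T^{k-1}}{\prod_{i\notin V}(1+x_iT)}\pmod{T^{k+1}}
\end{equation}
and applies $W_gW_{\kappa(Q_k)}$ to his qubits.
\end{itemize}

Steps 1 and 5 take $O(Mk)$ field operations. The agents need no labels, since Bob uses only the multiset of announced values.

\subsection{Tolerance and veto}

Dividing Eq.~(\ref{eq:product}) by the announced factors gives
\begin{equation}\label{eq:key}
\prod_{i\in V}(1+x_iT)\equiv Q(T)+sT^k\pmod{T^{k+1}}.
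\end{equation}
Suppose at most $r$ agents are absent. Then $|V|\le k-1$, so the left side has no $T^k$ term. In characteristic two this says $s=Q_k$, and step 5 returns $|\phi\rangle$ exactly.

Now suppose $r+1$ agents refuse, so that $|V|=k$. Call $a$ together with $(x_i)_{i\notin V}$ the \emph{view}. Given the view, $(x_i)_{i\in V}$ is uniform among the tuples that satisfy Eq.~(\ref{eq:key}) for some $s$. Put $P(T)=T^k+Q_1T^{k-1}+\dots+Q_k$. Reversing the coefficients in Eq.~(\ref{eq:key}) shows that the conditional probability of $s$ is proportional to
\begin{equation}\label{eq:nu}
\nu(s)=\#\Big\{y\in\F_q^k:\ \prod_{j=1}^k(T+y_j)=P(T)+s\Big\}.
\end{equation}
The veto requires control of $\nu$ for \emph{every} $P$, because Bob sees the view and could postselect on an exceptional one. The congruence in Eq.~(\ref{eq:q}) is there to exclude such exceptions. The next lemma is proved in Appendix~\ref{app:split}.

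\begin{lemma}\label{lem:split}
Let $k\ge3$ be odd, let $q\equiv1\pmod k$ be a power of two, and put $K=k\cdot k!$. For every monic $P\in\F_q[T]$ of degree $k$ and every nontrivial additive character $\psi$ of $\F_q$,
\begin{equation}
\sum_s\nu(s)\ge q-K\sqrt q,\qquad\Big|\sum_s\nu(s)\psi(s)\Big|\le K\sqrt q .
\end{equation}
\end{lemma}

Let $p$ be the distribution of $\kappa(s)$ given the view. Since $\kappa$ is onto, $s\mapsto(-1)^{[\kappa(s),h]}$ is a nontrivial additive character for each $h\ne0$. Lemma~\ref{lem:split} and Eq.~(\ref{eq:q}) give
\begin{equation}
|\hat p(h)|\le\frac{K}{\sqrt q-K}\le\frac1{D^2-1}.
\end{equation}
By Lemma~\ref{lem:sep}, the state of Alice's and Bob's qubits is separable for every view. The state $\Tr_{C_U}\rho$ is a mixture of these states, each tensored with a classical record of its view, so it is separable too.

The order of $2$ modulo $k$ is at most $k-1$. Hence $m<4N+2\log_2K+k-1$, and we have proved our main result.

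\begin{theorem}\label{thm:main}
For all $N\ge1$ and $1\le r<M$ there is a sharp scheme in which each agent holds at most
\begin{equation}
4N+2\log_2\big[(r+2)\,(r+2)!\big]+r+1
\end{equation}
qubits. This number does not depend on $M$.
\end{theorem}

We add three observations.
\begin{itemize}
\item Both arguments hold for each value of $a$. The source may therefore condition on $a=0$, and then Alice and Bob hold only $N$ qubits each, as in Ref.~\cite{ye}.
\item With $a=0$, the mixture in Eq.~(\ref{eq:channel}) can be replaced by the corresponding superposition over $(x_1,\dots,x_M)$. This pure channel gives the same states once the consenting agents have carried out step 4. We claim the veto against agents who deviate from step 4 only for the mixed channel.
\item By Eq.~(\ref{eq:key}), two strings with the same $a$ that differ at no more than $r$ agents have the same key. The key is thus still determined if $f$ agents are absent and $e$ agents lie, provided $f+2e\le r$.
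\end{itemize}

The agents can be made smaller if a wider veto is acceptable. The following theorem is proved in Appendix~\ref{app:gap}. Part (b) uses one qubit and one announced bit per agent, exactly as Ref.~\cite{ye} does.

\begin{theorem}\label{thm:gap}
For every $M\ge v$ there is an $(r,v)$ scheme with
(a) $v=3(r+1)$ and $2N+\lceil4\log_2(r+1)\rceil$ qubits per agent;
(b) $v=N(r+1)^216^N$ and one qubit per agent.
\end{theorem}

\section{Controlled teleportation with one absent agent: an example}
\label{sec:example}

For $r=1$ a smaller field suffices. Run the five steps with $k=2$, $q=4^N$, a bijective $\kappa$, and no extra element $x_0$. The public string and the key are
\begin{equation}
a_1=\sum_ix_i,\qquad s=\sum_{i<j}x_ix_j .
\end{equation}
If at most one agent is absent, Eq.~(\ref{eq:key}) again gives $s=Q_2$.

If two agents refuse, their values are $y$ and $y+Q_1$, where $y$ is uniform given the view. Therefore
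\begin{equation}
s=Q_2+y^2+Q_1y .
\end{equation}
The map $y\mapsto y^2+Q_1y$ is additive and has kernel $\{0,Q_1\}$. So $s$ is uniform on a coset of a subgroup of index at most two. At most one $\hat p(h)$ with $h\ne0$ is then nonzero, and Lemma~\ref{lem:sep} applies. This is a sharp scheme with $2N$ qubits per agent for every $M$.

For a three-qubit message and $10^6$ agents, each agent holds $6$ qubits. A perfectly secret classical key with the same threshold needs shares of $20$ bits \cite{bgk}.

Table~\ref{tab:example} shows the case $N=1$. Bob can often exclude two of the four keys, so the key is far from secret. The two that remain always dephase the pair completely, in a basis that depends on the view.

\begin{table}[h]
\caption{The case $N=r=1$ after two refusals. Here $\F_4=\{0,1,\alpha,\alpha^2\}$, and $\kappa$ assigns the Pauli operators $I,Z,X,Y$ to these elements in order.}
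\label{tab:example}
\begin{tabular}{ccc}
\hline\hline
$Q_1$ & Equally likely values of $s+Q_2$ & State of the pair\\
\hline
$0$ & $0,1,\alpha,\alpha^2$ & maximally mixed\\
$1$ & $0,1$ & dephased in the $Z$ basis\\
$\alpha$ & $0,\alpha^2$ & dephased in the $Y$ basis\\
$\alpha^2$ & $0,\alpha$ & dephased in the $X$ basis\\
\hline
\end{tabular}
\end{table}

\section{Lower bounds on the size of the agents}

We now show that the dependence on $N$ and on $r$ cannot be removed, and that stabilizer channels cannot achieve Theorem~\ref{thm:main}. Bob's system may be arbitrarily large. By padding, we may assume that every $C_i$ has dimension $d$.

Let the message be maximally entangled with an $N$-qubit reference $R$. Fix a result of Alice that has positive probability, and let $\omega$ be the resulting state of $RBC_1\dots C_M$. Let $S_U$ consist of $B$ and the agents outside $U$. The two conditions of an $(r,v)$ scheme imply the following.
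\begin{itemize}
\item[(T)] If $|U|\le r$, some channel on $S_U$ maps $\omega_{RS_U}$ to $\Phi$.
\item[(V)] If $|U|\ge v$, then $\omega_{RS_U}$ is separable between $R$ and $S_U$.
\end{itemize}

\subsection{Arbitrary channels}

The first bound below is that of Refs.~\cite{km,lg}, proved here in our model. The second adapts the Kilian-Nisan counting argument \cite{bgk}, using enumerators like those of Shor and Laflamme \cite{sl}.

\begin{theorem}\label{thm:lower}
Every sharp scheme has $d\ge2^N$. If $M\ge r+2$, then also $d^2\ge(1-2^{-N})(r+2)$.
\end{theorem}

\begin{proof}
Take $|U|=r+1$ and $i\in U$. When only $U\setminus\{i\}$ is absent, agent $i$ measures some $\{E_y\}$, and there are channels $\Lambda_y$ on $S_U$ with
$\sum_y\Lambda_y(\Tr_{C_i}[E_y\,\omega_{RS_UC_i}])=\Phi$.
Since $E_y\le(\Tr E_y)I$, the channel $\Lambda=\sum_y(\Tr E_y/d)\Lambda_y$ satisfies $d\,\Lambda(\omega_{RS_U})\ge\Phi$. The state $\Lambda(\omega_{RS_U})$ is separable, so its overlap with $\Phi$ is at most $1/D$. Hence $d\ge D$.

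For the second bound, let $W_h$ act on $R$ and put
\begin{equation}
\tau=\sum_{h\ne0}W_h\omega W_h=D\,I_R\otimes\Tr_R\omega-\omega .
\end{equation}
For each tensor product $E$ of Weyl operators on the agents, let $b(E)=\Tr(\omega E\tau E^\dagger)\ge0$. Let $b(U)$ be the sum of $b(E)$ over all $E$ that act trivially outside $U$. Averaging over Weyl operators depolarizes $C_U$, so
\begin{equation}\label{eq:b}
b(U)=d^{|U|}\Tr(\omega_{RS_U}\tau_{RS_U})=d^{|U|}\big(D\Tr\omega_{S_U}^2-\Tr\omega_{RS_U}^2\big).
\end{equation}
If $|U|\le r$, the channel in (T) maps $\omega_{RS_U}$ to $\Phi$ and $\tau_{RS_U}$ to $I-\Phi$. The two operators therefore have orthogonal supports, and $b(U)=0$. Thus $b(E)=0$ whenever $E$ acts on at most $r$ agents.

If $|U|=r+1$, separability gives $\omega_{RS_U}\le I_R\otimes\omega_{S_U}$, so $\Tr\omega_{RS_U}^2\le\Tr\omega_{S_U}^2$. Hence
\begin{equation}
b(U)\ge(D-1)\,d^{r+1}\Tr\omega_{S_U}^2 .
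\end{equation}

Now take $|J|=r+2$. Every $E$ that contributes to $b(J\setminus\{i\})$ acts on exactly the agents in $J\setminus\{i\}$, so different $i$ give disjoint contributions to $b(J)$. Adding one $d$-level system lowers a purity by at most a factor $d$. Therefore
\begin{equation}
D\,d^{r+2}\Tr\omega_{S_J}^2\ \ge\ b(J)\ \ge\ \sum_{i\in J}b(J\setminus\{i\})\ \ge\ (r+2)(D-1)\,d^{r}\Tr\omega_{S_J}^2 ,
\end{equation}
which is the claim.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} together settle when bounded agents are possible. For $1\le r\le M-2$, a family of sharp schemes with agents of bounded size exists \emph{if and only if $N$ and $r$ are bounded}. Moreover, the optimal size is $\Theta(N)$ whenever $r\log r=O(N)$.

\subsection{Stabilizer channels}

Call a scheme a \emph{stabilizer scheme} if $\rho$ is a pure or mixed qubit stabilizer state and Alice measures commuting Pauli operators. This covers Bell measurements on channels made of EPR pairs, GHZ states and graph states, including the scheme of Ref.~\cite{ye}. It also covers Pauli keys shared by any $\F_2$-linear method.

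\begin{theorem}\label{thm:stab}
An $(r,v)$ stabilizer scheme with $m$ qubits per agent satisfies $16^m\ge(M-r+1)/(v-r)$.
\end{theorem}

\begin{proof}
Here $\omega$ is a stabilizer state. Let $\mathcal G_U$ be the group of its stabilizers that act trivially on $C_U$. This is the stabilizer group of $\omega_{RS_U}$.

If $|U|\le r$, every Pauli operator on $R$ is, up to a phase, the $R$-part of an element of $\mathcal G_U$. Otherwise some $W_h$ with $h\ne0$ would commute with $\mathcal G_U$. It would then leave $\omega_{RS_U}$ invariant, and by (T) it would leave $\Phi$ invariant, which is false.

Fix a set $J$ of $r-1$ agents. Choose $F$ and $F'$ independently and uniformly among the elements of $\mathcal G_J$ with $R$-part $X_1$ and $Z_1$, respectively. For $i\notin J$, the $C_i$-part of $F$ is uniform on a coset of a subgroup of $\F_2^{2m}$. This coset contains the identity, by the previous paragraph applied to $J\cup\{i\}$. So $F$ is trivial on $C_i$ with probability at least $4^{-m}$, and the same holds for $F'$. Some choice of $F,F'$ is therefore jointly trivial on at least $(M-r+1)16^{-m}$ agents outside $J$.

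If this number exceeded $v-r$, both operators would stabilize $\omega_{RS_U}$ for a set $U$ of size $v$. By (V), the support of that state contains a product vector. Its factor on $R$ would be an eigenvector of both $X_1$ and $Z_1$, which is impossible.
\end{proof}

For sharp schemes with $M\ge r+2$, Theorem~\ref{thm:lower} gives $r+2\le2\cdot4^m$. Combining this with Theorem~\ref{thm:stab} yields $m\ge\frac14\log_2M-O(1)$. The nonlinear key in Eq.~(\ref{eq:product}) thus gives an unbounded saving over every stabilizer scheme.

\section{Concluding remark}

We have given an MCQT scheme with exact teleportation, an exact veto and a sharp threshold, in which the size of an agent depends only on the message length $N$ and on the number $r$ of tolerated absences. The quantum part of the channel is just $N$ Bell pairs.

The scheme has limits. It assumes a trusted source and noiseless operations, and the agents' values are classical data that must be kept private. Its veto removes all entanglement but does not make the key perfectly secret. Theorem~\ref{thm:main} improves on a Shamir-shared key only when $\log_2M$ exceeds $4N+O(r\log r)$. We have not determined the optimal dependence on $r$, which for unbounded $M$ lies between $\log r$ and $r\log r$, or the optimal coefficient of $N$, which lies between $1$ and $4$.

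\appendix

\section{Proof of Lemma \ref{lem:split}}
\label{app:split}

We use four standard facts. Here $L$ is a function field of genus $\gamma$ with full constant field $\F_q$.
\begin{itemize}
\item[(i)] If $L/\F_q(z)$ is separable of degree $n$, then $2\gamma-2=-2n+\deg\mathrm{Diff}$. A tamely ramified place of index $e$ has different exponent $e-1$, and the different is transitive in towers \cite{stich}.
\item[(ii)] If a separable extension is generated by an element $y$ that is integral at a place, with minimal polynomial $\varphi$, then the different exponent at each place above it is at most the valuation of $\varphi'(y)$ \cite[Theorem 3.5.10]{stich}.
\item[(iii)] The field $L$ has at least $q+1-2\gamma\sqrt q$ rational places \cite{stich}.
\item[(iv)] Let $f\in L$ be nonconstant, with all pole orders $m_{\mathfrak p}$ prime to the characteristic, and let $\psi$ be a nontrivial additive character of $\F_q$. The sum of $\psi(f(\mathfrak p))$ over the rational places that are not poles has modulus at most $\big(2\gamma-2+\sum_{\rm poles}(m_{\mathfrak p}+1)\deg\mathfrak p\big)\sqrt q$ \cite{weil}.
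\end{itemize}

\emph{The splitting field.} Let $z$ be an indeterminate, and embed $\F_q(z)$ in $\F_q((u))$ by $z=u^{-k}$. The polynomial $u^k(P(w/u)+z)$ in $w$ reduces modulo $u$ to $w^k+1$. Since $k\mid q-1$, this has $k$ distinct roots $\zeta_1,\dots,\zeta_k$ in $\F_q$. By Hensel's lemma, $P(T)+z$ has $k$ distinct roots
\begin{equation}\label{eq:roots}
y_j=\zeta_ju^{-1}+O(1)\ \in\ \F_q((u)).
\end{equation}
So $L=\F_q(z,y_1,\dots,y_k)$ is Galois over $\F_q(z)$, of some degree $n\le k!$. Because $L\subset\F_q((u))$, its full constant field is $\F_q$, whatever $P$ is.

The $u$-adic valuation defines a rational place of $L$ over $z=\infty$ with ramification index $k$. As the extension is Galois, there are exactly $n/k$ places over $\infty$. All are rational and tamely ramified, and $z$ has a pole of odd order $k$ at each. In particular $n\ge k$.

\emph{The genus.} Put $\Delta=\prod_{i<j}(y_i+y_j)$. It is symmetric in the roots, so it is a polynomial in $z$. By Eq.~(\ref{eq:roots}) its degree is $\binom k2/k=(k-1)/2$.

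Adjoin $y_1,y_2,\dots$ one at a time. Each $y_j$ is integral over $\F_q[z]$, and its minimal polynomial $\varphi_j$ over the preceding field divides $\prod_{i\ge j}(T+y_i)$. Hence $\varphi_j'(y_j)$ is a subproduct of $\prod_{i>j}(y_i+y_j)$. By (i) and (ii), the different exponent at every finite place of $L$ is at most the valuation of $\Delta$. The finite part of the different thus has degree at most $n(k-1)/2$, and
\begin{equation}\label{eq:genus}
2\gamma-2\le-2n+\frac nk(k-1)+\frac{n(k-1)}2=\frac{n(k-1)}2-n-\frac nk .
\end{equation}

\emph{Counting places.} Let $\lambda(s)$ be the number of rational places of $L$ over $z=s$. Apply (iv) with $f=z$, whose poles contribute $(n/k)(k+1)=n+n/k$. Apply (iii) with $2\gamma\le n(k-1)/2$, and remove the places at infinity. We obtain
\begin{equation}\label{eq:lambda}
\Big|\sum_s\lambda(s)\psi(s)\Big|\le\frac{n(k-1)}2\sqrt q,\qquad
\sum_s\lambda(s)\ge q-\frac{n(k-1)}2\sqrt q-\frac nk .
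\end{equation}

Suppose $\Delta(s)\ne0$. Then $P+s$ has distinct roots and the place $z=s$ is unramified. Its Frobenius element permutes the $y_j$ as the map $c\mapsto c^q$ permutes the roots of $P+s$. If $P+s$ splits over $\F_q$, then $\lambda(s)=n$ and $\nu(s)=k!$. Otherwise both vanish. In either case $\nu(s)=(k!/n)\lambda(s)$.

There are at most $(k-1)/2$ other values of $s$, and for these both $\nu(s)$ and $(k!/n)\lambda(s)$ lie in $[0,k!]$. Multiplying Eq.~(\ref{eq:lambda}) by $k!/n\ge1$ therefore gives
\begin{equation}
\Big|\sum_s\nu(s)\psi(s)\Big|\le\frac{k!\,(k-1)}2(\sqrt q+1),\qquad
\sum_s\nu(s)\ge q-\frac{k!\,(k-1)}2(\sqrt q+1)-\frac{k!}k .
\end{equation}
Both error terms are at most $k\cdot k!\sqrt q$. \qed

\section{The cases of a wider veto}
\label{app:gap}

We prove Theorem~\ref{thm:gap}. Put $\ell=r+1\ge2$.

\emph{Part (a).} Run the scheme of Sec.~\ref{sec:scheme} with $k=\ell$, no element $x_0$, and $m=2N+\lceil4\log_2\ell\rceil$. No parity or congruence condition is needed. Tolerance follows from Eq.~(\ref{eq:key}) as before.

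Let $G$ be the multiplicative group of polynomials with constant term $1$ modulo $T^{\ell+1}$, which has order $q^\ell$. For a character $\chi$ of $G$ put $\theta(\chi)=\mathbb E_x\,\chi(1+xT)$. Weil's bound for these characters states that $|\theta(\chi)|\le(\ell-1)/\sqrt q$ if $\chi$ is nontrivial \cite{weil,hayes}.

A product of $\ell$ factors $1+xT$ determines the multiset of the values $x$. Two independent such products are therefore equal with probability at most $\ell!/q^\ell$, and Parseval's identity gives $\sum_\chi|\theta(\chi)|^{2\ell}\le\ell!$. Let $\pi$ be the distribution on $G$ of a product of $3\ell$ independent factors. Since $\sqrt q\ge D\ell^2$, Fourier inversion gives, for every $f\in G$,
\begin{equation}
|q^\ell\pi(f)-1|\le\sum_{\chi\ne1}|\theta(\chi)|^{3\ell}\le\ell!\,\Big(\frac{\ell}{\sqrt q}\Big)^{\ell}\le D^{-\ell}\le D^{-2}.
\end{equation}
If $3\ell$ agents refuse, Eq.~(\ref{eq:key}) shows that the probability of $s$ given the view is proportional to $\pi(Q+sT^\ell)$. The fibres of $\kappa$ have equal size, so the special case of Lemma~\ref{lem:sep} applies to every view.

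\emph{Part (b).} We use Hamming weights in an arithmetic progression, as in permutation-invariant codes \cite{ouyang}. Each agent receives an independent uniform bit, and $w$ is the number of ones. The public string is $w\bmod\ell$ and the key is $s=\lfloor w/\ell\rfloor\bmod D^2$. Let $\kappa$ be any bijection from the keys to $\F_2^{2N}$.

If at most $r$ agents are absent, their total weight lies in $\{0,\dots,r\}$. The public string then determines it, and Bob learns $s$.

Put $n=\ell D^2$ and suppose that $v=Nn^2$ agents refuse. Their total weight $j$ is binomial. Since $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$, every residue $c$ satisfies
\begin{equation}
\big|n\Pr[j\equiv c\ (\mathrm{mod}\ n)]-1\big|\le\sum_{t=1}^{n-1}\Big|\cos\frac{\pi t}n\Big|^v\le2\sum_{t\ge1}e^{-\pi^2Nt^2/2}\le D^{-2}.
\end{equation}
Given the view, each key corresponds to exactly one residue of $j$ modulo $n$. The special case of Lemma~\ref{lem:sep} again applies. \qed

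\end{document}
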